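# The optimal space–time trade-off for two-dimensional range minimum indexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A range minimum index is a short string stored beside a read-only matrix with $N$ entries. It is used to find the minimum of any query rectangle. With $O(N/c)$ bits, the best known query time was $O(c\log c\,(\log\log c)^2)$, and the best lower bound was the one-dimensional bound $\Omega(c)$. We show that neither is tight. For square matrices and $4\le c\le\sqrt N$, the optimal query time is $\Theta(c\log\log c)$. We also determine it for all other $c$. The lower bound holds for binary matrices and randomized queries. It adapts the idea of overlaying many aspect ratios that Gawrychowski, Ghazawi and Landau used to count repetitions in 2D strings.

## 1. Introduction

A *range minimum query* (RMQ) asks for the position of a minimum entry in a given axis-parallel rectangle of a matrix. In the *indexing model*, the query algorithm may read both the matrix and a precomputed index. Only the index counts as space.

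Our upper bounds are for a word RAM with $\Theta(\log N)$-bit words, where entries are read and compared in constant time. Our lower bounds count only reads of the matrix, called *probes*. Logarithms are binary.

### Previous results

In one dimension, $O(N/c)$ bits allow query time $O(c)$, by Fischer and Heun [5]. Brodal, Davoodi and Rao [2] proved that this is optimal and began the study of the two-dimensional trade-off. The table gives the two-dimensional bounds for $O(N/c)$ bits.

| Source | Query time |
|---|---|
| Brodal, Davoodi, Rao (2010) [2] | $\Omega(c)$ and $O(c\log^2c)$ |
| Brodal, Davoodi, Lewenstein, Raman, Rao (2012) [1] | $O(c\log c\,(\log\log c)^2)$ |
| The same, for binary matrices [1] | $O(c\log c)$ |
| **This paper** (square matrices, $4\le c\le\sqrt N$) | $\Theta(c\log\log c)$ |

To our knowledge, the earlier bounds have not been improved; see the 2026 account in [8]. In particular, it was open whether two dimensions are harder than one. The recent progress in [8] concerns the encoding model, where the matrix cannot be read.

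### New results

Put
$$\lambda(x)=\log\log\max\{4,\min\{x,N/x\}\}.$$

**Theorem 1.** For $n\times n$ matrices, $N=n^2$, and every $1\le c\le N$, the optimal worst-case query time of an RMQ index of $O(N/c)$ bits is $\Theta(c\,\lambda(c))$.

This follows from the next two theorems.

**Theorem 2.** Let $\min\{t,N/t\}$ exceed a sufficiently large constant. Every RMQ index for binary $n\times n$ matrices whose queries make at most $t$ probes has $\Omega((N/t)\lambda(t))$ bits. This holds even if queries are adaptive and randomized, and err with probability $1/3$.

**Theorem 3.** For matrices of any shape and $4\le t\le N$, there is an RMQ index of $O((N/t)\log\log t)$ bits with deterministic query time $O(t)$. For square matrices, $O((N/t)\lambda(t))$ bits suffice.

*Proof of Theorem 1.* For the upper bound, take $t=\Theta(c\lambda(c))$ in Theorem 3 and note that $\lambda(t)=O(\lambda(c))$.

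If $\lambda(c)$ is bounded, the lower bound is the $\Omega(c)$ bound of [2]. Otherwise, let $t=\gamma c\lambda(c)$ for a constant $\gamma>0$. Then $\lambda(t)\ge\lambda(c)/2$ once $\lambda(c)$ is large, so Theorem 2 requires $\Omega(N/(\gamma c))$ bits. For small $\gamma$, this exceeds the available space. ∎

### The idea

Gawrychowski, Ghazawi and Landau [7] showed that a 2D string can have a superlinear number of distinct $2\times2$ repetitions, whereas a 1D string has only linearly many distinct squares. They overlay logarithmically many families of rectangles, of equal area and different aspect ratios, on one sparse array. Each family contributes a linear amount.

We use the same overlay to defeat an index. Take $L$ well-separated aspect ratios of area $a$. Mark cells at random, with density a small constant times $(\log L)/a$. An empty rectangle is then rare, but a typical cell still lies in many empty rectangles. We show that recognizing them with few probes costs at least one index bit per marked cell. The choice of density follows Pach and Tardos's lower bound for $\varepsilon$-nets [10].

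For the upper bound, we reduce every query to a family of rectangles that covers each cell only polylogarithmically often. We then show that the space overhead is only the logarithm of this multiplicity.

Apart from the $\Omega(c)$ bound used above, we rely on one published result.

**Fact 4 ([2]).** Every matrix with $N$ entries has an RMQ index of $O(N)$ bits with constant query time.

Notation is local to each section.

## 2. The lower bound

**Proposition 5.** There are constants $\delta>0$ and $K_0$ with the following property. Let $K\ge K_0$ be an integer and let $L=2^{7K}$. Let a set $U$ of $N$ cells have $L$ partitions into *blocks* of size $a$, such that blocks from different partitions share at most $a/L^5$ cells.

Suppose each $P\subseteq U$ is assigned an $r$-bit index. Suppose a randomized algorithm, given the index and a block $R$, decides whether $R\cap P=\emptyset$ with at most $\delta a$ membership probes and error probability at most $\delta$. Then $r>KN/a$.

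*Proof of Theorem 2.* Restrict to a submatrix, so that $n$ is a power of two. Let $P$ be the set of zero entries. An RMQ and one more probe test emptiness, and constantly many repetitions reduce the error to $\delta$. Choose a power of two $a=\Theta(t)$ such that this takes at most $\delta a$ probes.

For each power of two $w$ between $\max\{1,a/n\}$ and $\min\{a,n\}$, partition the matrix into $w\times(a/w)$ rectangles. The extreme widths have ratio $u=\min\{a,N/a\}$. Rectangles of widths $w<w'$ share at most $aw/w'$ cells.

Let $K$ be the largest integer for which $L=2^{7K}$ satisfies $L^{5L}\le u$. Then $K=\Theta(\log\log u)$, and we can choose $L$ widths with consecutive ratios $L^5$. Apply Proposition 5. ∎

The rest of this section proves Proposition 5. We use a short index and a sample of $P$ to construct a small set containing many further elements of $P$. This is impossible when $P$ is random.

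### 2.1 A typical input

Constants in $O(\cdot)$ are independent of $\delta$. We first fix $\delta$ small, and $o(\cdot)$ refers to $K\to\infty$. The hypothesis implies $a\ge L^5$ and $N/a\ge L^5$. Put
$$p=K/a,\qquad m=pN,\qquad M=LN/a,\qquad q=(1-p)^a,\qquad D=Lq.$$
There are $M$ blocks. Since $1-p\ge4^{-p}$ for $p\le 1/2$, we have $D\ge2^{5K}$. Hence
$$L4^K=o(D^2).\tag{1}$$

Assume for a contradiction that $r\le m$. Include each cell in $P$ independently with probability $p$, and call the elements of $P$ *points*. Independently, choose the coins $\omega$ for all $M$ queries.

Given $\omega$, any query can be run with any $r$-bit string $\sigma$ on any subset of $U$. We stop it if it tries to exceed $\delta a$ probes. A run *sees* the points that it probes. Unless stated otherwise, runs use $P$ and its correct index.

For a cell $x$, let $g(x)$ count the blocks $R\ni x$ such that

- $R\cap P\subseteq\{x\}$, and
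- the run of $R$ answers "empty" without probing $x$.

Steps 3 and 4 below define two *rules*. Each maps a string $\sigma$ and disjoint sets $T,X_1,X_2,X_3\subseteq U$ to a set of cells. The rules depend on the algorithm and on $\omega$, but not on $P$.

**Claim.** Some choice of $P$ and $\omega$ has all of the following properties.

- **(P1)** $0.9m\le|P|\le1.1m$.
- **(P2)** Any $h=\lfloor N/(10a)\rfloor$ queries together see fewer than $hK$ distinct points.
- **(P3)** Apply either rule to any $\sigma$ and any disjoint $T,X_1,X_2,X_3\subseteq P$. If the output has at most $\sqrt\delta N$ cells, it contains fewer than $m/100$ points outside $T\cup X_1\cup X_2\cup X_3$.
- **(P4)** All but $O(\delta N)$ cells have $g(x)\ge D/2$, and $\sum_{x\in P}g(x)=O(\delta mD)$.

*Proof.* Property (P1) holds with probability $1-o(1)$. For the next two properties, recall that a binomial variable of mean at most $\mu$ is at least $s>\mu$ with probability at most $(e\mu/s)^s$.

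For (P2), fix $\omega$, $\sigma$ and $h$ queries, and run the queries in turn. Each newly probed cell is a point independently with probability $p$. So they see at least $hK$ points with probability at most $(e\delta)^{hK}$. We have $m\le11hK$ and $\binom Mh\le(11eL)^h\le2^{8hK}$. A union bound over $\sigma$ and the queries gives failure probability at most $(2^{19}e\delta)^{hK}=o(1)$.

For (P3), fix $\omega$, a rule and its arguments. If the four sets have total size $j$, they lie in $P$ with probability $p^j$. The sum of $p^j$ over all disjoint quadruples is $(1+4p)^N\le e^{4m}$. Cells outside the four sets are independent of this event. So the failure probability is at most
$$2\cdot2^m e^{4m}\,(100e\sqrt\delta)^{m/100},$$
which is $o(1)$ for small $\delta$.

For (P4), let $d(x)$ count the empty blocks containing $x$. Its mean is $D$. Two distinct blocks are both empty with probability at most $q^2\,4^{K/L^5}$. Thus
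$$\operatorname{Var}d(x)\le D+D^2(4^{K/L^5}-1)=o(D^2).$$
In expectation, only $o(N)$ cells have $d(x)<3D/4$.

Let $b(x)$ count the empty blocks containing $x$ whose run errs or probes $x$. Then
$$\mathbb E\sum_x b(x)\le Mq\cdot2\delta a=2\delta ND.$$
Since $g\ge d-b$, the expected number of cells with $g(x)<D/2$ is at most $8\delta N+o(N)$.

Each block counted in $\sum_{x\in P}g(x)$ contains exactly one point and is answered incorrectly. The expectation of this sum is therefore at most
$$\delta M\,ap(1-p)^{a-1}\le2\delta mD.$$
By Markov's inequality, both parts of (P4) hold together with probability at least $1/2$. ∎

Fix such $P$ and $\omega$, and let $\sigma$ be the index of $P$. We will use the following observation twice.

**Collision bound.** Give each block $R$ a set $F_R\subseteq P$, with every point in at most $L^2$ of these sets. Then only $o(N)$ cells lie in two distinct blocks $R,R'$ with $F_R\cap F_{R'}\ne\emptyset$.

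Indeed, there are at most $|P|L^4$ such pairs, and each shares at most $a/L^5$ cells. The total is at most $1.1KN/L$.

### 2.2 Predicting points

**Step 1: make every query see few points.** Start with $T=\emptyset$. While some query sees at least $K$ points outside $T$, add all the points it sees to $T$. By (P2), this stops after fewer than $h$ rounds, with $|T|<hK\le m/10$.

Next, add all remaining points that are seen by more than $L^2$ queries. There are at most $MK/L^2=m/L$ of them.

Let $Z_R$ be the set of points outside $T$ seen by query $R$. Now $|Z_R|<K$, every point is in at most $L^2$ sets $Z_R$, and $|P\setminus T|\ge0.79m$. This step is in the spirit of presampling [11].

**Step 2: reveal half of the remaining points.** Let $X_1$ be a uniformly random subset of $P\setminus T$. Define
$$g_1(x)=\sum_{R\text{ counted by }g(x)}2^{|Z_R|}\,\mathbf 1[Z_R\subseteq X_1].$$
Then $\mathbb E g_1(x)=g(x)$. By the collision bound, the summands are independent for all but $o(N)$ cells $x$. For those cells, the variance is at most $L2^K=o(D^2)$.

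By (P4) and the inequalities of Chebyshev and Markov, we can fix $X_1$ such that
$$|P\setminus(T\cup X_1)|\ge m/3,$$
$$g_1(x)\ge0.4D\quad\text{for all but }O(\delta N)\text{ cells }x,\tag{2}$$
$$g_1(x)\le0.1D\quad\text{for all but }O(\delta m)\text{ points }x.\tag{3}$$
Thus $g_1$ distinguishes most points from most cells. It remains to estimate $g_1$ without knowing all of $P$.

**Step 3: remove adaptivity.** Put $Q=T\cup X_1$. Run each query $R$ on the input $Q$, still with the string $\sigma$. Let $S_R$ be the set of cells it probes, and put
$$V_R=(R\cup S_R)\setminus Q,\qquad z_R=|S_R\cap X_1|.$$

The *first rule* outputs the set $H$ of cells lying in more than $L^2$ sets $V_R$. It uses only $\sigma,T,X_1$. We have $|H|\le2aM/L^2=2N/L$, and $H$ is disjoint from $Q$. By (P3), with the last two sets empty, $X_2:=P\cap H$ has fewer than $m/100$ elements. Hence
$$W:=P\setminus(Q\cup X_2)\quad\text{satisfies}\quad |W|\ge0.32m.$$

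Let $\mathcal B(x)$ consist of the blocks $R$ such that

- $x\in R\setminus S_R$ and the run on $Q$ answers "empty";
- $R\cap Q=\emptyset$, $V_R\cap X_2=\emptyset$ and $z_R<K$.

This family is determined by $\sigma,T,X_1,X_2$. We claim that, for $x\notin Q\cup X_2$,
$$g_1(x)=\sum_{R\in\mathcal B(x)}2^{z_R}\,\mathbf 1[V_R\cap W\subseteq\{x\}].\tag{4}$$

Suppose $R$ contributes to $g_1(x)$. All points seen by its run on $P$ lie in $Q$, so the runs on $P$ and $Q$ coincide. Thus $z_R=|Z_R|<K$. Also $R\cap P\subseteq\{x\}$, so $R\cap Q=\emptyset$ and $V_R\cap P\subseteq\{x\}$. Hence $R$ contributes the same amount to the right side.

Conversely, suppose $R$ contributes to the right side. Then $V_R\cap P\subseteq\{x\}$ and $x\notin S_R$. So $P$ and $Q$ agree on $S_R$, and the runs again coincide. Moreover, $R\cap P\subseteq\{x\}$ and $Z_R\subseteq X_1$. Thus $R$ contributes to $g_1(x)$, proving (4).

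**Step 4: estimate by parities.** Let $X_3$ be a uniformly random subset of $W$. For any set $V$, the expectation of $(-1)^{|V\cap X_3|}$ is $1$ if $V\cap W=\emptyset$, and $0$ otherwise. Define
$$f(x)=\sum_{R\in\mathcal B(x)}2^{z_R}(-1)^{|(V_R\cap X_3)\setminus\{x\}|}.$$
By (4), $\mathbb Ef(x)=g_1(x)$ for $x\notin Q\cup X_2$.

Say that $y\neq x$ *obstructs* $x$ if $y\in V_R\cap V_{R'}$ for two distinct $R,R'\in\mathcal B(x)$. Call $x$ *clean* if no element of $W$ obstructs it. Since $W\cap H=\emptyset$, the collision bound applies to $F_R=V_R\cap W$. So all but $o(N)$ cells are clean.

For a clean cell, the summands of $f(x)$ are independent. By (1),
$$\operatorname{Var}f(x)\le L4^K=o(D^2).\tag{5}$$

The *second rule* outputs
$$C=\{x:f(x)<D/4\}\ \cup\ \{x:\text{some element of }X_3\text{ obstructs }x\}.$$
This set is determined by $\sigma,T,X_1,X_2,X_3$. By (2), (5) and $|P|=o(N)$, we have $\mathbb E|C|=O(\delta N)$. Therefore
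$$\Pr[\,|C|>\sqrt\delta N\,]=O(\sqrt\delta)<1/7.\tag{6}$$

Let $W'=\{x\in W:g_1(x)\le0.1D\}$. By (3), $|W'|\ge0.3m$. Each $x\in W'$ lies in $C\setminus X_3$ with probability at least $1/4$:

- If $x$ is clean, (5) gives $f(x)<D/4$ with probability $1-o(1)$. Also, $x\notin X_3$ with probability $1/2$.
- Otherwise, some $y\in W\setminus\{x\}$ obstructs $x$. With probability $1/4$, we have $y\in X_3$ and $x\notin X_3$.

It follows that $|(C\cap W')\setminus X_3|\ge|W'|/8$ with probability at least $1/7$. By (6), some choice of $X_3$ achieves this with $|C|\le\sqrt\delta N$. Since $|W'|/8>m/100$, this contradicts (P3). Proposition 5 follows. ∎

## 3. Two lemmas on linear orders

We use a standard coding fact: at most $v$ nonnegative integers with sum at most $vB$, where $B\ge2$, can be stored in $O(v\log B)$ bits. Use self-delimiting binary codes and concavity of the logarithm.

The first lemma describes almost all comparisons in a given graph. It is essential that the decoder knows which comparisons it has recovered.

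**Lemma 6.** Let $\Gamma$ be a loopless multigraph with $v$ vertices and $E$ edges. Let $B\ge\max\{4,\log(v+E)\}$ be an integer. Every linear order on the vertices has a description of $O(v\log B)$ bits with the following property. Given $\Gamma$ and the description, a decoder correctly orders the endpoints of all but at most $E/B$ edges, and marks the other edges as undecided. It runs in time polynomial in $v,E,B$.

*Proof.* Assume $E>0$. If $v\le B^6$, store the whole order. Otherwise put $D=E/(vB)$. Call a pair of vertices *heavy* if it is joined by more than $D/B^3$ edges. Edges joining other pairs are *light*.

*Heavy pairs.* These form a simple graph with at most $vB^4$ edges. Orient it according to the order and store its outdegrees, using $O(v\log B)$ bits. As is well known, the outdegrees determine an acyclic orientation. Repeatedly take a vertex of remaining outdegree zero, direct its remaining edges towards it, delete it, and update the outdegrees.

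*Light edges.* Write the ranks of the vertices as distinct strings of $\lceil\log v\rceil$ bits. For a vertex $u$, let $j(u)$ be the least $j\ge0$ such that fewer than $D$ light edges join $u$ to vertices whose ranks share its first $j$ bits.

It suffices to describe the first $j(u)$ bits of the rank of every $u$. Indeed, a light edge $uu'$ with $j(u)\le j(u')$ then remains undecided only if the two ranks share their first $j(u)$ bits. Charge that edge to $u$. At most $vD=E/B$ edges are charged in total.

At most $2v/B$ vertices have light degree greater than $B^2D$. Flag them and store their full ranks, using $O(v)$ bits. Call any other vertex $u$ *pending* if $j(u)\ge1$. If there is a pending vertex, then light edges exist, and so $D\ge B^3$.

Number the light edges at each vertex in a fixed way. Call a neighbour of a pending vertex $u$ *close* if its rank shares the first $j(u)-1$ bits of the rank of $u$. At least $D$ light edges join $u$ to close neighbours.

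Choose each vertex as an *anchor* with probability $1/B$. Put each integer in $[1,B^2D]$ into a set $J$ with probability $q=B^3/D$. Make all choices independently.

Consider a close neighbour joined to $u$ by $\mu$ light edges, so that $q\mu\le1$. With probability at least $q\mu/(2B)$, it is an anchor and one of these edges has its number at $u$ in $J$. These events are independent for distinct neighbours. The probability that none occurs is at most
$$\exp(-qD/(2B))=\exp(-B^2/2).$$

We have $v\le2^B$ and $\mathbb E|J|\le B^5$. By a union bound and Markov's inequality, there is a choice with at most $4v/B$ anchors and $|J|\le4B^5$ in which every pending vertex reaches a close anchor through $J$.

Flag the anchors and store their ranks, using $O(v)$ bits. Since $B^2D\le E\le2^B$, storing $J$ takes $O(B^6)=O(v)$ bits. Store $j(u)$ for every vertex. For each pending vertex, also store a pointer into $J$ leading to a close anchor, and bit number $j(u)$ of its own rank. This takes $O(\log B)$ bits per vertex and determines all the required prefixes. ∎

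The second lemma is an index for an arbitrary set system of small degree. Its greedy first step is in the spirit of the container method [9].

**Lemma 7.** Let $X$ have $m$ elements. Let $\Lambda\ge\max\{2,\log m\}$ and $\tau$ be integers with $\Lambda^2\le\tau<m$. Let $\mathcal R$ be a family of subsets of $X$, each of size in $(\tau,\Lambda\tau]$, with every element in at most $\Lambda$ sets.

Every linear order on $X$ has a description of $O((m/\tau)\log\Lambda)$ bits with the following property. Given $X$, $\mathcal R$, the description and $R\in\mathcal R$, one can list at most $5\tau$ elements of $R$ that include $\min R$. This takes $(m\Lambda)^{O(1)}$ time.

*Proof.* Put $h=\lceil m/\tau\rceil$, so that $|\mathcal R|\le\Lambda h$. Fix numberings of $X$ and $\mathcal R$ that do not depend on the order.

*Selecting sets.* Process the sets in nonincreasing order of their minima. Select a set if more than $\tau$ of its elements lie in no previously selected set. The selected family $\mathcal G$ has at most $h$ members. Store it as a subset of $\mathcal R$ by coding gaps, using $O(h\log\Lambda)$ bits.

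Using the fixed numbering, split each $G\in\mathcal G$ into $O(\Lambda^3)$ parts of size at most $\tau/\Lambda^2$. Store which part contains $\min G$. This takes $O(h\log\Lambda)$ bits in total. Let $Y$ be the union of the indicated parts. Then
$$\sum_{R\in\mathcal R}|R\cap Y|\le h\tau/\Lambda.\tag{7}$$

Let $\phi(x)$ be the time at which the first selected set containing $x$ is processed, or $\infty$ if there is none. We claim that, for $x=\min R$,
$$x\in Y\quad\text{or}\quad|\{y\in R:\phi(y)\ge\phi(x)\}|\le\tau.\tag{8}$$
If $R$ is selected, then $x\in Y$. If $x$ lies in a selected set $G$ processed before $R$, then $x\ge\min G\ge\min R=x$, so again $x\in Y$. In the remaining case, every $y\in R$ with $\phi(y)\ge\phi(x)$ was uncovered when $R$ was processed. There are at most $\tau$ such elements, since $R$ was not selected.

*Describing comparisons.* Define a multigraph on $\mathcal G$. For each $R\in\mathcal R$, each unordered pair of distinct $x,y\in R$, and each choice of distinct selected sets $G\ni x$ and $G'\ni y$, add an edge $GG'$. The decoder can construct this multigraph. Its number of edges is at most
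$$\Lambda h\cdot(\Lambda\tau)^2\cdot\Lambda^2=\Lambda^5h\tau^2.$$
Apply Lemma 6 to the processing order with $B=\Lambda^6$, which is allowed because $h,\tau\le m\le2^\Lambda$. This takes $O(h\log\Lambda)$ bits and leaves at most $h\tau^2/\Lambda$ edges undecided.

Call a pair $\{x,y\}\subseteq R$ *resolved* if all edges created for it and $R$ are decided. The decoder can then compare $\phi(x)$ and $\phi(y)$. Indeed, $\phi(y)\ge\phi(x)$ exactly when every selected set containing $y$ equals or comes after some selected set containing $x$.

Call $R$ *exceptional* if $|R\cap Y|>\tau$ or if it has more than $\tau^2$ unresolved pairs. By (7) and the bound on undecided edges, at most $2h/\Lambda$ sets are exceptional. Store their names and minima explicitly, using $O(\Lambda)$ bits each.

*Producing the list.* For any other $R$, let $C_R$ consist of those $x\in R$ for which at most $\tau$ elements $y\in R\setminus\{x\}$ have $\{x,y\}$ resolved and $\phi(y)\ge\phi(x)$. By (8), the list $(R\cap Y)\cup C_R$ contains $\min R$.

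Every resolved pair inside $C_R$ is counted at one of its endpoints at least. Therefore
$$\binom{|C_R|}{2}\le\tau|C_R|+\tau^2.$$
This gives $|C_R|\le4\tau$, so the list has at most $5\tau$ elements. ∎

## 4. The index

We now prove Theorem 3. Pad the matrix virtually so that its sides are powers of two, and round $t$ to a power of two. Break ties between entries by position. By Fact 4, we may assume that $t$ exceeds any fixed constant.

A *dyadic interval* has the form $[i2^j,(i+1)2^j)$. A *dyadic box* is a product of two dyadic intervals. Let $\ell$ be the least power of two with $\ell\ge2\log t+1$, and put $\rho=\ell^{12}$.

Every record below is padded to a length that depends only on the shape of its region. Its address can then be computed in $\ell^{O(1)}$ time. Any total overhead of $\ell^{O(1)}$ per query is $O(t)$.

### 4.1 Small queries

**Lemma 8.** With $O((N/t)\log\log t)$ bits, queries of area at most $\rho t$ can be answered in $O(t)$ time.

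*Proof.* Let $\alpha,\beta$ be powers of two with $\alpha\beta\le t$. An *$(\alpha,\beta)$-rectangle* is a rectangle of area greater than $t$ made of dyadic $\alpha\times\beta$ boxes, with at most $2\rho$ boxes in each direction. Its area is at most $4\rho^2t$, and it can exist only if $\alpha\beta>t/(4\rho^2)$. Over all pairs $(\alpha,\beta)$, each cell lies in at most
$$\Lambda:=\ell^2(2\rho)^4$$
such rectangles.

*Rounding.* Consider a $w\times h$ query with $wh\le\rho t$. Let $\alpha$ and $\beta$ be the largest powers of two not exceeding $\max\{1,w/\rho\}$ and $\max\{1,h/\rho\}$, respectively. Then $\alpha\beta\le t$. Round the query inwards to the $\alpha\times\beta$ grid. This removes at most
$$2(\alpha-1)h+2(\beta-1)w\le4t$$
cells, which we scan. The remainder either has area at most $t$ and is also scanned, or is an $(\alpha,\beta)$-rectangle.

*Tiles.* To make decoding fast, we apply Lemma 7 only to small instances. Put $g=2^{\lceil\varepsilon\log t\rceil}$ for a small absolute constant $\varepsilon>0$. Let $\alpha_0$ and $\beta_0$ be the largest powers of $g$ not exceeding $\max\{1,\alpha/g\}$ and $\max\{1,\beta/g\}$, respectively. Only $O(1)$ pairs $(\alpha_0,\beta_0)$ occur, and we treat each separately.

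Call the dyadic $\alpha_0\times\beta_0$ boxes *tiles*, and order them by their minimum entries. Put $\tau=t/(\alpha_0\beta_0)$. Since $\alpha\beta>t/(4\rho^2)\ge g^2$, one of $\alpha,\beta$ is at least $g$. Hence $\alpha_0\beta_0\le t/g$, and $\tau\ge g\ge\Lambda^2$.

Each rectangle assigned to this tile shape consists of more than $\tau$ and at most $\Lambda\tau$ tiles. It spans at most $2\rho g^2$ tiles in each direction.

*Windows.* Cover the tile grid by windows of side $4\rho g^2$, starting at multiples of $2\rho g^2$ and clipped to the matrix. Each assigned rectangle lies in a window, and each tile lies in at most four windows.

A window has $m\le16\rho^2g^4$ tiles, so $\log m\le\Lambda$. If it contains assigned rectangles, apply Lemma 7 to them. The space used is
$$O\!\left(\frac m\tau\log\Lambda\right)=O\!\left(\frac{\text{area of the window}}{t}\log\log t\right).$$
Summing over the windows gives the claimed bound.

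A query generates the set system of its window and decodes its list in $(m\Lambda)^{O(1)}$ time. The exponent is absolute, so this is $O(t)$ for small enough $\varepsilon$. It then scans at most $5\tau$ tiles, that is, at most $5t$ cells. ∎

### 4.2 Reducing all queries to small queries

**Lemma 9.** With $O(N/t)$ bits, every query can be reduced in $O(t)$ time to $O(1)$ queries of area at most $\rho t$.

*Proof.* Call a dyadic box *admissible* if it lies in the matrix and both its sides are at most $t^2$. There are at most $\ell^2$ admissible shapes.

*Tables for large boxes.* Consider each admissible shape of area at least $t\ell^3$. For every dyadic box of that shape, store the offset of its minimum in $O(\ell)$ bits. This gives constant-time access to the matrix of box minima, for which we store the index of Fact 4. The total space is
$$\ell^2\cdot\frac{N}{t\ell^3}\cdot O(\ell)=O(N/t).$$
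The tables answer any rectangle that is a union of boxes of one such shape.

*Reduction to corners.* Call an interval *anchored* if it is a prefix or suffix of a side of an admissible box. Call it *long* if it is a union of dyadic intervals of length $t^2$.

Each side of a query splits into at most two anchored intervals and at most one long interval. If it lies within one dyadic interval of length $t^2$, split it at the midpoint of the smallest dyadic interval containing it. Otherwise, cut it at the first and last multiples of $t^2$ that it spans.

An anchored interval is a union of at most $\ell$ dyadic intervals. Since $t^2\ge t\ell^3$, products with a long side are answered by $O(\ell)$ table queries. At most four products of anchored intervals remain. Each shares a corner with an admissible box.

Fix an admissible box $B$ and one of the four orientations. By symmetry, the queries are
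$$Q(q)=\{z\in B:z\ge q\text{ in both coordinates}\},\qquad q\in B.$$
Coordinates increase eastwards and northwards. Let $p(q)$ be the position of the minimum of $Q(q)$. Put
$$T=t\ell^4,\qquad\kappa=\ell^8,\qquad\text{so that }\kappa T=\rho t.$$
If $|B|\le T$, the query is already small. Assume $|B|>T$.

*Ambiguous panels are rare.* A *panel* is a dyadic box of area $T$ inside $B$. The panels form at most $\ell$ grids, one for each shape. Call the panel at position $(i,j)$ of its grid

- *east-far* if it contains some $q$ with $p(q)$ in a panel $(i',j)$, where $i'\ge i+\kappa$;
- *north-far* if it contains some $q$ with $p(q)$ in a panel $(i,j')$, where $j'\ge j+\kappa$;
- *ambiguous* if it is both.

We use the non-crossing structure of quadrant queries, which is also exploited in [4]. Suppose that $(i,j)$ is east-far with witness $q$, and that $(i+d,j-d)$ is north-far with witness $q'$, where $1\le d<\kappa$. Comparing grid positions gives $p(q)\ge q'$ and $p(q')\ge q$. Both minima thus lie in both quadrants, so they are equal. But one lies in grid column at least $i+\kappa$ and the other in column $i+d$, a contradiction.

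Hence ambiguous panels on the same antidiagonal are at least $\kappa$ steps apart. An $X\times Y$ grid has no ambiguous panel unless $X,Y>\kappa$. In that case, it has at most
$$XY/\kappa+X+Y\le3XY/\kappa.$$

*What is stored.* For each panel, store its two flags and an $O(\ell)$-bit pointer. For an ambiguous panel, the pointer leads to the offsets of the minima of all its dyadic sub-boxes of area at least $t/\ell^2$. There are at most $\ell^4T/t$ such sub-boxes per panel.

The space for $B$ is
$$\ell\cdot\frac{|B|}{T}\cdot O\!\left(\ell+\frac{\ell^5T}{\kappa t}\right)=O\!\left(\frac{|B|}{t\ell^2}\right).$$
Over all admissible boxes and orientations, this sums to $O(N/t)$.

*The query.* Split both sides of $Q(q)$ into maximal dyadic intervals. Their products are at most $\ell^2$ *pieces*. Return the least of the following candidates.

1. The minima of pieces of area less than $t/\ell^2$. These are found by scanning at most $t$ cells.
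2. The minima of pieces of area at least $T/4$, read from the tables.
3. The stored minima of pieces lying in an ambiguous panel that contains $q$.
4. Take the tallest panel containing $q$ that is not east-far, if there is one. Join it with the next $\kappa-1$ panels to its east, intersect with $Q(q)$, and take the minimum.
5. Symmetrically, take the widest panel containing $q$ that is not north-far, if there is one, and extend it northwards.

Items 4 and 5 are queries of area at most $\kappa T=\rho t$.

*Correctness.* All candidates lie in $Q(q)$. Let $p(q)$ lie in the piece $I\times J$. By items 1 and 2, we may assume that its area is in $[t/\ell^2,T/4)$.

Either $I$ is a whole side of $B$, or maximality implies that its dyadic parent contains the corresponding coordinate of $q$. The same holds for $J$. Thus $q$ and $p(q)$ lie in a common dyadic sub-box of $B$ of area less than $T$. Enlarge this sub-box to a panel $C$.

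If $C$ is ambiguous, item 3 finds $p(q)$. Otherwise, suppose by symmetry that $C$ is not east-far. The panel $C^*$ chosen in item 4 contains $q$ and is at least as tall as $C$. Since dyadic intervals are nested or disjoint, its rows include those of $C$. So $p(q)$ lies in the same grid row as $C^*$. As $C^*$ is not east-far, $p(q)$ is fewer than $\kappa$ panels to its east, and item 4 finds it. ∎

### 4.3 Proof of Theorem 3

Lemmas 8 and 9 give $O((N/t)\log\log t)$ bits and $O(t)$ query time for matrices of any shape. For an $n\times n$ matrix with $t\le n$, this is the claimed bound.

Suppose $t>n$. Put $k=t/n$ and $n'=n/k=N/t$. If $n'<4$, scan the whole query. Otherwise, consider the $n'\times n'$ matrix of minima of dyadic $k\times k$ boxes. We do not store it, since an entry can be computed by scanning $k^2$ cells.

Build its index with time parameter $n'$. This takes $O(n'\log\log n')=O((N/t)\lambda(t))$ bits. A query scans at most $4kn=4t$ boundary cells and answers its aligned interior in time $O(n'k^2)=O(t)$. ∎

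## 5. Remarks

Proposition 5 gives $rt=\omega(N)$ for a problem with one-bit answers. Garg et al. [6] identify $rt=\Omega(N)$ as the limit of their general method for such problems. Chakraborty, Kamma and Larsen [3] earlier passed this limit for vector–matrix–vector products.

Applying the partitions to every two-dimensional slice gives $r=\Omega((N/t)\log\log t)$ for arrays of side $n$ in any fixed dimension $d\ge2$, for all sufficiently large $t\le n$. Lemma 9 uses planarity, and we do not claim a matching upper bound for $d\ge3$. We have not optimized the constants or the preprocessing time.

## References

1. G. S. Brodal, P. Davoodi, M. Lewenstein, R. Raman, S. S. Rao. Two dimensional range minimum queries and Fibonacci lattices. ESA 2012; *Theoretical Computer Science*, 2016.
2. G. S. Brodal, P. Davoodi, S. S. Rao. On space efficient two dimensional range minimum data structures. ESA 2010; *Algorithmica*, 2012.
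3. D. Chakraborty, L. Kamma, K. G. Larsen. Tight cell probe bounds for succinct Boolean matrix-vector multiplication. STOC 2018; arXiv:1711.04467.
4. A. Farzan, J. I. Munro, R. Raman. Succinct indices for range queries with applications to orthogonal range maxima. ICALP 2012; arXiv:1204.4835.
5. J. Fischer, V. Heun. Space-efficient preprocessing schemes for range minimum queries on static arrays. *SIAM Journal on Computing*, 2011.
6. S. Garg, S. He, Y. Li, P. A. Papakonstantinou, X. Yang. Systematic data structure lower bounds via the query-with-sketch model. arXiv:2609.18024, 2026.
7. P. Gawrychowski, S. Ghazawi, G. M. Landau. Lower bounds for the number of repetitions in 2D strings. arXiv:2105.14903, 2021.
8. P. Gawrychowski, A. Górkiewicz, S. R. Satti. Near-optimal and efficient encoding for two-dimensional range minimum queries. arXiv:2607.04509, 2026.
9. D. J. Kleitman, K. J. Winston. On the number of graphs without 4-cycles. *Discrete Mathematics*, 1982.
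10. J. Pach, G. Tardos. Tight lower bounds for the size of epsilon-nets. *Journal of the AMS* 26 (2013), 645–658.
11. D. Unruh. Random oracles and auxiliary input. CRYPTO 2007.
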